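\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wa}{\widehat a}
\newcommand{\wb}{\widehat b}
\newcommand{\tg}{\widetilde g}

\title[The optimal pinching of an end]
{The optimal pinching of an end for the absence of eigenvalues in the essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an end with quadratically decaying radial curvature whose level
hypersurfaces have principal curvatures asymptotically between $a/r$ and $b/r$.
We prove optimal growth estimates for solutions of the eigenvalue equation, and
the absence of eigenvalues, when $(n-2)b<na$. For all other $0<a\le b$ we
construct such an end with an embedded eigenvalue.
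\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold of dimension
$n\ge2$, and let $\Delta$ be its Laplacian, regarded as a self-adjoint operator on
$L^2(M)$. A single end which expands evenly enough prevents $\Delta$ from having
eigenvalues. In this paper we determine how uneven the expansion may be when the
radial curvature decays quadratically.

We first recall what is known. For manifolds with a pole and
$|K_{\rm rad.}|\le\delta/(1+r^2)$, with $\delta$ small, eigenvalues were excluded by
Escobar and Freire \cite{EF} (in nonnegative curvature) and by Donnelly and
Garofalo \cite{DG}. Kumura \cite{K1} treated an end whose level hypersurfaces have
principal curvatures in $[a/r,b/r]$. Assuming $b/a<(n+1)/(n-1)$ and a lower bound on
the radial Ricci curvature, he proved a growth estimate with any exponent
$\gamma>(n-1)(b-a)/2$. This excludes eigenvalues if, in addition,
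\begin{equation}\label{width}
 (n-1)(b-a)<2 .
\end{equation}
The Ricci bound was later removed by Kumura \cite{K2} and Liu \cite{L2}, with the
same conditions on $a$, $b$ and $\gamma$. There are also the more flexible criteria of
Ito and Skibsted \cite{IS} and of Liu \cite{L1}. To allow a large oscillation of
$r\Delta r$, however, they need bounds on derivatives of $\Delta r$ along the level
hypersurfaces, and the radial curvature gives no such bounds. We shall show that,
under quadratic decay of the radial curvature, \eqref{width} is unnecessary, every
$\gamma>0$ is admissible, and the critical value of $b/a$ is exactly $n/(n-2)$.

We use the setting of \cite{K1}. Let $U\subset M$ be open, with compact, connected,
smooth boundary $N$. We call $E=M-\overline U$ an {\it end with radial coordinates}
if the outward normal exponential map identifies $(0,\infty)\times N$ with $E$.
Nothing more is assumed about $U$. On $E$ we write
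\begin{gather*}
 r={\rm dist}(U,*),\qquad \tg=g-dr\otimes dr,\\
 S(t)=\{r=t\},\qquad B(s,t)=\{s<r<t\}.
\end{gather*}
We denote by $dA$ the measure induced on $S(t)$, and by $K_{\rm rad.}$ the sectional
curvature of planes containing $\nabla r$. Our hypotheses involve constants
$0<a\le b$:
\begin{gather}
 \frac{a-o(1)}r\,\tg\le\nabla dr\le\frac{b+o(1)}r\,\tg\qquad(r\to\infty),\tag{$*_1$}\\
 (n-2)b<na,\tag{$*_2$}\\
 {\rm Ric}(\nabla r,\nabla r)=o(r^{-1})\qquad(r\to\infty).\tag{$*_3$}
\end{gather}
Note that $(*_2)$ always holds if $n=2$. Put $H=r\Delta r$. We measure the
oscillation of $H$ {\it along each single ray} by
\[
 \omega=\sup_{\ell>0}\ \limsup_{s\to\infty}\
 \max\bigl\{|H(r,x)-H(r',x)| : x\in N,\ r,r'\in[s,s+\ell]\bigr\}.
\]
Under $(*_1)$ we have $\omega\le(n-1)(b-a)$. If $(*_3)$ also holds, then $\omega=0$
(Proposition \ref{p:omega}).

\begin{thm}\label{t:growth}
Let $E$ be an end with radial coordinates satisfying $(*_1)$ and $(*_2)$. Let
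$\lambda>0$, and let $u\not\equiv0$ solve $\Delta u+\lambda u=0$ on $B(r_0,\infty)$. Then
\begin{equation}\label{growth}
 \lim_{t\to\infty}t^\gamma\int_{S(t)}
 \Bigl\{\Bigl|\frac{\partial u}{\partial r}\Bigr|^2+|u|^2\Bigr\}\,dA=\infty
\end{equation}
for every $\gamma>\omega/2$. In particular, under $(*_3)$ this holds for every $\gamma>0$.
\end{thm}

\begin{thm}\label{t:abs}
Assume that $M$ has an end with radial coordinates satisfying $(*_1)$ and $(*_2)$.
If $(*_3)$ holds, or more generally if $\omega<2$, then $-\Delta$ has spectrum
$[0,\infty)$ and no eigenvalues.
\end{thm}

In terms of the radial curvature we obtain the following.

\begin{thm}\label{t:curv}
Assume that $M$ has an end with radial coordinates such that, for some $r_0>0$ and
$0<a\le b$,
\begin{equation}
 -\frac{b(b-1)}{r^2}\le K_{\rm rad.}\le\frac{a(1-a)}{r^2}
 \qquad\text{on }B(r_0,\infty),\tag{$*_4$}
\end{equation}
and every principal curvature $k$ of $S(r_0)$ satisfies
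\begin{equation}
 k>0;\qquad k\ge a/r_0\ \text{ if }a<1;\qquad k\le b/r_0\ \text{ if }b<1.\tag{$*_5$}
\end{equation}
If $(*_2)$ holds, then \eqref{growth} holds for every $\gamma>0$, and $-\Delta$ has
spectrum $[0,\infty)$ and no eigenvalues.
\end{thm}

For example, a manifold with a pole and $-C/r^2\le K_{\rm rad.}\le0$ has no
eigenvalues if $(n-2)^2C<2n$. This allows every $C$ when $n=2$ and $C<6$ when $n=3$,
where \eqref{width} requires $C<6$ and $C<2$ respectively.

Our last theorem shows that $(*_2)$ cannot be relaxed.

\begin{thm}\label{t:ex}
Let $n\ge3$, $a>0$, $(n-2)b\ge na$ and $\lambda>0$. There is a complete
$n$-dimensional manifold, the union of a compact set and one end with radial
coordinates, such that
\begin{enumerate}[{\rm(i)}]
\item $(*_1)$ holds, and $K_{\rm rad.}=O(r^{-2})$, so that $(*_3)$ holds;
\item $\lambda$ is an eigenvalue of $-\Delta$, with an exponentially decaying
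eigenfunction.
\end{enumerate}
If $(n-2)b>na$, we can arrange that $(*_1)$ holds for large $r$ without the terms
$o(1)$. If moreover $a\ge1/2$, we can also arrange $(*_4)$ and $(*_5)$.
\end{thm}

Thus {\it $(*_1)$ and $(*_3)$ force the absence of eigenvalues if and only if
$(n-2)b<na$}. In the range \eqref{width}, Theorem \ref{t:abs} overlaps with \cite{IS}
(see the comparison in \cite{L2}), and we claim no novelty for it there.

The proof of Theorem \ref{t:growth}, in Sections 2--5, uses the energy method of Kato
\cite{Kato}, as do \cite{K1,K2,L1,L2}. The weight in Section 4 is a truncated form of
one in \cite{K1}. The new ingredient is an operator on $S(r)$ which replaces
multiplication by $H$, so that $H$ is never differentiated. Theorem \ref{t:ex} is
proved in Sections 6 and 7. The idea of passing from one mode of a torus to another
goes back to Pli\'s \cite{P} and Miller \cite{Mi}; see also Krymskii, Logunov and
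Pagano \cite{KLP}. The idea of gaining energy by a slow cycle through crossings of
eigenvalues appears in work of Turaev \cite{T} on the Schr\"odinger equation.

\section{The geometry of the level hypersurfaces}

In this section we collect the geometric facts that we need. A prime denotes
$\partial/\partial r$ in Sections 2--5.

\begin{prop}\label{p:omega}
Condition $(*_1)$ implies $\omega\le(n-1)(b-a)$, and $(*_1)$ with $(*_3)$ implies
$\omega=0$. Conditions $(*_4)$ and $(*_5)$ imply $(*_1)$ and $(*_3)$.
\end{prop}

\begin{proof}
The first claim follows by taking the trace of $(*_1)$. The second follows from
$H'=\Delta r-r|\nabla dr|^2-r\,{\rm Ric}(\nabla r,\nabla r)=o(1)$.

For the third we use the Hessian comparison theorem (\cite{Kasue}; see also
\cite[Section 2]{K1}). It says that if $K_{\rm rad.}\le-f'-f^2$ on $B(r_0,\infty)$
for a function $f(r)$, and $\nabla dr\ge f\tg$ on $S(r_0)$, then $\nabla dr\ge f\tg$ on
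$B(r_0,\infty)$. The same holds with all three inequalities reversed. For the lower
bound take $f=a/(r+c)$, with $c=0$ if $a<1$ and $c$ large otherwise. For the upper
bound take $f=b/(r-c)$, with $c=0$ if $b<1$ and $c<r_0$ close to $r_0$ otherwise. This
gives $(*_1)$, and $(*_3)$ is clear.
\end{proof}

Until the end of Section 5 we assume $(*_1)$ and $(*_2)$. Since $(*_2)$ is strict, we
may change $a,b$ slightly and increase $r_0$ so that
$a\tg\le r\nabla dr\le b\tg$ on $B(r_0,\infty)$. Put
\[
 \wa=(n-1)a,\qquad\wb=(n-1)b,\qquad\beta=(n-2)b-a,\qquad 5\delta=\wa-\beta .
\]
Then $\wa\le H\le\wb$, and $(*_2)$ says that $\delta>0$.

We regard a function on $E$ as a family of functions on $N$. Let $\ip\cdot\cdot$ and
$\|\cdot\|$ refer to $L^2(S(r),dA)$. Let $D$ be the gradient and $L\ge0$ the Laplacian
of $S(r)$, and put $\|f\|_1^2=\|f\|^2+\|Df\|^2$.

\begin{lem}\label{l:der}
For real functions $v,f$ on $B(r_0,\infty)$,
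\[
 \ip vf'=\ip{v'}f+\ip v{f'+(\Delta r)f},\qquad
 (\|Dv\|^2)'\le2\ip{Lv}{v'}+\frac\beta r\|Dv\|^2 .
\]
\end{lem}

\begin{proof}
We have $(dA)'=\Delta r\,dA$ and $\tg\,'=2\nabla dr$. This gives the first formula, and
\[
 (\|Dv\|^2)'=2\ip{Lv}{v'}+\int_{S(r)}(\Delta r\,\tg-2\nabla dr)(Dv,Dv)\,dA .
\]
If $k_1,\dots,k_{n-1}$ are the principal curvatures, the form in the integral has the
eigenvalues $\sum_{j\ne i}k_j-k_i\le\beta/r$.
\end{proof}

\section{Analytic preparations}

We begin with an energy inequality in which the multiplier is an operator.

\begin{prop}\label{p:energy}
Let $v''+(\Delta r)v'=Lv-qv+f$, where $q=q(r)$. Let $P=P(r)$ be a locally finite sum of
fixed linear operators on $C^\infty(N)$, bounded on $L^2$, with piecewise smooth
continuous coefficients depending on $r$. Put
\[
 F=\|v'\|^2+q\|v\|^2-\|Dv\|^2+r^{-1}\ip{Pv}{v'} .
\]
Then, wherever the derivatives exist,
\begin{align*}
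 rF'\ge{}&\ip{(P-H)v'}{v'}-q\ip{(P-H)v}v+\ip{DPv}{Dv}-\beta\|Dv\|^2\\
 &+rq'\|v\|^2+\ip{(P'-r^{-1}P)v}{v'}+\ip f{2rv'+Pv}.
\end{align*}
\end{prop}

\begin{proof}
Lemma \ref{l:der} and the equation give
\begin{align*}
 (\|v'\|^2)'&=2\ip{Lv-qv+f}{v'}-r^{-1}\ip{Hv'}{v'},\\
 (q\|v\|^2)'&=q'\|v\|^2+2q\ip v{v'}+r^{-1}q\ip{Hv}v,\\
 \ip{Pv}{v'}'&=\ip{P'v+Pv'}{v'}+\ip{Pv}{Lv-qv+f}.
\end{align*}
Combine these with the bound for $(\|Dv\|^2)'$.
\end{proof}

The choice $P=H$ would remove the first two terms, but the third would then contain
$DH$. The first two terms see only the symmetric part of $P$. We use the
antisymmetric part to make the third term positive.

\begin{prop}\label{p:op}
Let $0<H_-\le H_+$ and $\eps>0$. There is $C_\eps=C(\eps,H_+)$ with the following
property. For every metric on $N$ and every continuous $H_*:N\to[H_-,H_+]$, there is a
linear operator $P$ on $C^\infty(N)$ such that
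\begin{gather}
 \|Pf\|\le C_\eps\|f\|,\qquad\|Pf\|_1\le C_\eps\|f\|_1,\label{op1}\\
 -\eps\|f\|^2\le\ip{(P-H_*)f}f\le\eps\|f\|_1^2,\label{op2}\\
 \ip{DPf}{Df}\ge H_-\|Df\|^2-\eps\|f\|^2.\label{op3}
\end{gather}
\end{prop}

\begin{proof}
Put $K=H_++H_+^2/\eps$ and $\Lambda=2K/\eps$. Let $\Pi$ be the spectral projection of
$L$ for $[0,\Lambda]$, and write $f_1=\Pi f$, $f_2=f-f_1$. On the finite-dimensional
range of $\Pi$ define the symmetric operators
\[
 T=(L+\eps/H_+)^{1/2},\qquad Z=\int_0^\infty e^{-sT}\,\Pi H_*\Pi\,e^{-sT}\,ds .
\]
Their norms are bounded in terms of $\eps$ and $H_+$. Since $TZ+ZT=\Pi H_*\Pi$,
\begin{equation}\label{syl}
 2\ip{Z\xi}{T\xi}=\ip{H_*\xi}\xi\qquad\text{whenever }\xi=\Pi\xi .
\end{equation}
Set $Pf=2ZTf_1+Kf_2$. Then \eqref{op1} holds. By \eqref{syl} with $\xi=f_1$,
\[
 \ip{(P-H_*)f}f=\ip{(K-H_*)f_2}{f_2}-2\ip{H_*f_1}{f_2}.
\]
The last term is at most $\eps\|f_1\|^2+\eps^{-1}H_+^2\|f_2\|^2$ in absolute value, and
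$2K\|f_2\|^2\le\eps\|Df\|^2$. This proves \eqref{op2}. By \eqref{syl} with $\xi=Tf_1$ and
with $\xi=f_1$,
\[
 \ip{Pf}{Lf}=\ip{H_*Tf_1}{Tf_1}-\frac\eps{H_+}\ip{H_*f_1}{f_1}+K\|Df_2\|^2 .
\]
As $\|Tf_1\|\ge\|Df_1\|$ and $K\ge H_-$, we obtain \eqref{op3}.
\end{proof}

\section{Positivity of the energy}

Let $u$ be as in Theorem \ref{t:growth}. We may assume that $u$ is real. Put
\[
 \mathcal I=\|u'\|^2+\lambda\|u\|^2,\qquad
 \mathcal E=\mathcal I-\|Du\|^2,\qquad \mathcal M=\mathcal I+\|Du\|^2 .
\]

\begin{prop}\label{p:pos}
We have $\mathcal M>0$ for large $r$. Moreover, either
$\liminf_{r\to\infty}\mathcal I/r>0$ or $\limsup_{r\to\infty}\mathcal E/\mathcal M>0$.
\end{prop}

\begin{proof}
For a parameter $s>r_0$ put
\[
 w=\sqrt\lambda\,\bigl((s/r)^{\delta/4}-1\bigr)_+,\qquad q=\lambda+w^2,\qquad
 v=u\exp\int_s^r w .
\]
Thus $v=u$ for $r\ge s$. For $r\ne s$, $v$ satisfies the equation of Proposition
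\ref{p:energy} with $f=2wv'+r^{-1}ev$, where $e=rw'+Hw$. For $r<s$ we have
$rw'=-\frac\delta4(w+\sqrt\lambda)$. Hence, for all $r\neq s$,
\[
 rq'\ge-\delta q,\qquad|e|\le C_1\sqrt q,\qquad C_1=\wb+\delta .
\]
Choose a constant $c>0$ so large that $\Gamma=c-\beta-\delta$ is positive and
$c+\Gamma-\wb-C_1^2/\delta\ge2\delta$. Let $G$ be the function $F$ of Proposition
\ref{p:energy} for $P=c$. It is continuous and piecewise smooth. We have
\begin{align*}
 \ip f{2rv'+cv}&=4rw\|v'\|^2+2cw\ip v{v'}+2\ip{ev}{v'}+\frac cr\ip{ev}v\\
 &\ge-\frac{c^2w}{4r}\|v\|^2-\delta q\|v\|^2-\frac{C_1^2}\delta\|v'\|^2
 -\frac{cC_1\sqrt q}r\|v\|^2 .
\end{align*}
Since $\wa-c+\Gamma=4\delta$ and $c-\beta-\Gamma=\delta$, it follows that
\[
 rG'+\Gamma G\ge(2\delta-C/r)\bigl(\|v'\|^2+q\|v\|^2\bigr)+\delta\|Dv\|^2,
\]
where $C$ does not depend on $s$. So there is $r_1$, independent of $s$, such that
\begin{equation}\label{mono}
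 rG'+\Gamma G\ge\delta\bigl(\|v'\|^2+q\|v\|^2+\|Dv\|^2\bigr)\qquad(r\ge r_1).
\end{equation}

By unique continuation, $\|u\|>0$ at some $r_2\ge r_1$. As $s\to\infty$ we have
$w(r_2)\to\infty$, and $G(r_2)$ is a positive multiple of $2w^2\|u\|^2+O(w)$. Fix $s>r_2$
with $G(r_2)>0$. By \eqref{mono}, $G>0$ on $[r_2,\infty)$.

For $r\ge s$ we have $G=\mathcal E+cr^{-1}\ip u{u'}$, and in particular $\mathcal M>0$.
Suppose that $\limsup\mathcal E/\mathcal M\le0$. Then $(\Gamma+1)G\le\delta\mathcal M$
for large $r$, and \eqref{mono} gives $rG'\ge G$. Hence $\liminf G/r>0$. Since
$G\le C\mathcal I$, the proposition follows.
\end{proof}

\section{The growth estimate}

\begin{proof}[Proof of Theorem \ref{t:growth}]
By Proposition \ref{p:pos} we may assume $\limsup\mathcal E/\mathcal M>0$. Choose
$\theta\in(0,\delta]$ with $\gamma_0:=\omega/2+\theta<\gamma$. Let $\eps>0$ be small,
and put $H_-=\wa+\omega/2$, $H_+=\wb+\omega/2$ and $\ell=4C_\eps/\eps$. For large
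integers $j$ define
\[
 H_j(x)=\frac\omega2+\min_{|r-j\ell|\le\ell}H(r,x).
\]
Then $H_-\le H_j\le H_+$, and $|H-H_j|\le\omega/2+o(1)$ for $|r-j\ell|\le\ell$ as
$j\to\infty$. Let $P_j$ be the operator of Proposition \ref{p:op} for $H_j$ and the
metric of $S(j\ell)$, and put
\[
 P(r)=\sum_j\bigl(1-|r/\ell-j|\bigr)_+\,P_j .
\]
For $|r-j\ell|\le\ell$, the metrics of $S(r)$ and $S(j\ell)$ agree up to factors
$1+O(\ell/r)$. By \eqref{op1}, passing from one to the other changes the pairing in
\eqref{op2} by $o(1)\|f\|^2$, and the terms of \eqref{op3} by $o(1)\|f\|_1^2$.
Therefore, for large $r$ and in the norms of $S(r)$,
\begin{gather*}
 \|Pf\|\le2C_\eps\|f\|,\qquad\|P'f\|\le\eps\|f\|,\\
 -\Bigl(\frac\omega2+2\eps\Bigr)\|f\|^2\le\ip{(P-H)f}f
 \le\frac\omega2\|f\|^2+2\eps\|f\|_1^2,\\
 \ip{DPf}{Df}\ge\Bigl(\wa+\frac\omega2\Bigr)\|Df\|^2-2\eps\|f\|_1^2 .
\end{gather*}
Apply Proposition \ref{p:energy} to $F=\mathcal E+r^{-1}\ip{Pu}{u'}$. We use the lower
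bound for $P-H$ on $u'$ and the upper bound on $u$. For large $r$ this gives
\[
 rF'+\gamma_0F\ge\theta\,\mathcal I+(5\delta-\theta)\|Du\|^2-C(\lambda)\,\eps\mathcal M .
\]
Fix $\eps<\theta/C(\lambda)$. Then $r^{\gamma_0}F$ is eventually nondecreasing. Since
$F=\mathcal E+O(\mathcal M/r)$, it is positive at arbitrarily large $r$. Hence
$\liminf r^{\gamma_0}F>0$. As $F\le C\mathcal I$ and $\gamma>\gamma_0$, we obtain
\eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:abs} and \ref{t:curv}]
Let $0\ne\chi\in C_0^\infty(1,2)$, $\lambda\ge0$ and $f_R=\chi(r/R)e^{i\sqrt\lambda r}$.
Since $\Delta r=O(1/r)$, we have $(\Delta+\lambda)f_R=O(1/R)$, and the areas of $S(r)$
for $R\le r\le2R$ are uniformly comparable. So $\lambda$ lies in the spectrum.

An eigenfunction $u$ satisfies $u,\nabla u\in L^2(M)$. If its eigenvalue is positive,
this contradicts \eqref{growth} with $\gamma=1$, because $u\not\equiv0$ on $E$ by unique
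continuation. If its eigenvalue is $0$, then $u$ is constant, which is impossible
since $E$ has infinite volume. This proves Theorem \ref{t:abs}. Theorem \ref{t:curv}
now follows from Proposition \ref{p:omega}.
\end{proof}

\section{A cycle of metrics on a torus}

We turn to Theorem \ref{t:ex}. We need expanding cross-sections which carry a smooth
family of eigenfunctions with eigenvalues staying above $\lambda$. The loss caused by
the expansion will be made up by widening the necks of a dumbbell. When one dumbbell
has been used, the eigenfunction moves to a smaller one, which has been formed in the
meantime.

Put $p=n-2\ge1$. On
$\mathbb T_X=(\mathbb R/2X\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)^p$, with coordinates
$(x,y)$, consider the metrics $g_\psi=dx^2+e^{2\psi(x)}|dy|^2$. A dot denotes
$\partial/\partial t$.

\begin{prop}\label{p:cycle}
Let $a>0$, $\vartheta>2a/p$ and $\eps>0$. There are $T,X>0$ and positive integers
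$Q,Q'$, with $Q$ and $X/\pi$ powers of $2$ and
\[
 Q>e^{aT},
\]
and there are smooth real functions $\psi(t,x)$, $\phi(t,x,y)$ on
$[0,T]\times\mathbb T_X$, such that
\begin{enumerate}[{\rm(i)}]
\item $0\le\dot\psi\le\vartheta$ and $|\ddot\psi|\le\eps$;
\item for each $t$, $\phi$ is an eigenfunction of $g_\psi$ with positive eigenvalue,
and its zero set has measure zero;
\item $(\psi,\phi)=(0,\sin x)$ near $t=0$, and $(\psi,\phi)=(\log Q',\sin Qx)$ near $t=T$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1. The profile.} Let $q\ge2$ and $J\ge1$ be integers, to be chosen at the
end. Define $c,\tau,\Theta,\Lambda_j,\ell_j$ by
\begin{gather*}
 e^{pc}=64,\qquad e^{p(\tau-2c)}=4^q,\qquad\Theta=n\tau,\qquad\Lambda_j=4^{qj},\\
 \ell_j=\bigl(32e^{-p\Theta}/\Lambda_j\bigr)^{1/2}\quad(0\le j\le J),\qquad\ell_{J+1}=0 .
\end{gather*}
Then $\ell_0<1$ and $\ell_{j+1}\le\ell_j/4$. Put
\[
 t_0(x)=\begin{cases}
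 j\tau&\text{if }\ell_j/2<|x|\le\ell_j,\\
 j\tau-\Theta&\text{if }\ell_{j+1}<|x|\le\ell_j/2,\\
 -\Theta&\text{if }|x|>\ell_0 .
 \end{cases}
\]
With $\zeta(t)=\min\{t_+,\Theta\}$, set
\[
 z(t,x)=\zeta(t-t_0(x)),\qquad\Psi=t+\Theta-z\qquad(-\Theta\le t\le t_1).
\]
Here $t_1\in[J\tau+\Theta,J\tau+\Theta+1]$ is chosen so that $Q'=e^{t_1}$ is an integer.
The function $\Psi$ is piecewise affine in $t$, with $0\le\dot\Psi\le1$. Its corners lie
at multiples of $\tau$ not exceeding $J\tau+\Theta$. Also $\Psi(-\Theta,\cdot)=0$ and
$\Psi(t_1,\cdot)=\log Q'$.

Let $X\ge\pi$. The eigenfunctions of $g_\Psi$ of the form $f(x)\cos my_1$, with $f$ odd,
are given by the Dirichlet problem on $(0,X)$ with Rayleigh quotient
\begin{equation}\label{ray}
 \int_0^X\bigl(f_x^2+m^2e^{-2\Psi}f^2\bigr)e^{-pz}\,dx\Big/\int_0^Xf^2e^{-pz}\,dx .
\end{equation}
Choose positive integers $m_0<\dots<m_J$ with
\[
 2\Lambda_{j+1}\le m_j^2e^{-2(j+1)\tau}<8\Lambda_{j+1},
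\]
and let $\mu_j(t)$ be the lowest eigenvalue of \eqref{ray} for $m=m_j$. Clearly
$\mu_j\le\mu_{j+1}$.

{\it Step 2. An upper bound at $t=j\tau$, for $0\le j\le J$.} Let $f$ equal $1$ on
$[\ell_j/2,\ell_j]$, vanish outside $[\ell_j/4,5\ell_j/4]$, and be affine on the two
remaining intervals. We have $z=0$ on the first interval and $z=\Theta$ on the last
two. Moreover $m_j^2e^{-2\Psi}=Ve^{2(z-\Theta)}$, where
\[
 V=m_j^2e^{-2j\tau}\le8e^{2\tau}\Lambda_{j+1}=8\cdot64^{-2}e^\Theta\Lambda_j .
\]
Hence
\[
 \mu_j(j\tau)\le16e^{-p\Theta}\ell_j^{-2}+V(e^{-2\Theta}+e^{-p\Theta})
 \le\tfrac34\Lambda_j .
\]

{\it Step 3. A lower bound at $t=t_j^*:=(j+1)\tau-c$, for $0\le j<J$.} Put
$i_0=\max\{0,j+1-n\}$. For $x>\ell_{i_0}$ we have $z=\Theta$, and so
$m_j^2e^{-2\Psi}\ge2\Lambda_{j+1}$. On $(0,\ell_{i_0})$, the condition $f(0)=0$ and the
Schwarz inequality give
\[
 \int_0^{\ell_{i_0}}f^2e^{-pz}\le I\int_0^{\ell_{i_0}}f_x^2e^{-pz},\qquad
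 I=\iint_{0<x'<x<\ell_{i_0}}e^{p(z(x')-z(x))}\,dx'\,dx .
\]
If $\ell_{i+1}<x\le\ell_i$ and $0<x'<x$, then $t_0(x)\le i\tau$ and
$t_0(x')\ge i\tau-\Theta$. Thus
\[
 z(x')-z(x)\le\zeta(t-i\tau+\Theta)-\zeta(t-i\tau)=(\Theta-|t-i\tau|)_+ .
\]
The indices $i\ge j+1$ together therefore contribute to $I$ at most
$\frac12\ell_{j+1}^2e^{p(\Theta-c)}=1/(4\Lambda_{j+1})$. An index $i=j-k\ge i_0$, with
$k\ge0$, contributes at most
\[
 \tfrac12\ell_i^2e^{p(\Theta-(k+1)\tau+c)}=64^{-2k}/(4\Lambda_{j+1}).
\]
So $I\le3/(4\Lambda_{j+1})$, and $\mu_j(t_j^*)\ge\frac43\Lambda_{j+1}$.

{\it Step 4. Crossings.} Replace $z$ by its convolution in $x$ with an even nonnegative
mollifier supported in $[-\eps',\eps']$. The properties of $\Psi$ in Step 1 persist.
As $\eps'\to0$, the quotient of the test function in Step 2 converges to its former
value. So does $I$, now taken up to $\ell_{i_0}+\eps'$. Neither involves $X$. Hence we
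can fix $\eps'<1-\ell_0$ so that, for all $X\ge\pi$,
\begin{equation}\label{guided}
 \mu_j(j\tau)<\tfrac45\Lambda_j,\qquad\mu_j(t_j^*)>\tfrac54\Lambda_{j+1}.
\end{equation}
Now $\Psi$ is smooth and even in $x$, and independent of $x$ for $|x|\ge1$. It thus
defines smooth metrics on $\mathbb T_X$.

Let $X/\pi$ be a power of $2$. For $0\le j\le J$, let $\nu_j(t)$ be the eigenvalue number
$2^{qj}X/\pi$ of \eqref{ray} with $m=0$. By Dirichlet--Neumann bracketing at $x=1$, this
problem has $X\sqrt\nu/\pi+O(1)$ eigenvalues below $\nu$, uniformly in $X$, $t$ and
$\nu\le2\Lambda_J$. So we can fix $X$ such that
\begin{equation}\label{free}
 \tfrac45\Lambda_j<\nu_j(t)<\tfrac54\Lambda_j\qquad\text{for all $t$ and $j$}.
\end{equation}
Put $t_{-1}^*=-\Theta$, and note that $\mu_0(-\Theta)\ge m_0^2>\frac54$. By
\eqref{guided}, \eqref{free} and $\mu_j\ge\mu_{j-1}$, we have for $0\le j<J$
\[
 \mu_j>\nu_j\ \text{ at }t_{j-1}^*,\qquad
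 \mu_j<\nu_j<\nu_{j+1}\ \text{ at }j\tau,\qquad
 \mu_j>\nu_{j+1}\ \text{ at }t_j^* .
\]
Thus $\mu_j$ meets $\nu_j$ in $(t_{j-1}^*,j\tau)$ and meets $\nu_{j+1}$ in
$(j\tau,t_j^*)$. Changing branch at $2J$ such times, we can follow in turn
\[
 \nu_0,\ \mu_0,\ \nu_1,\ \mu_1,\ \dots,\ \mu_{J-1},\ \nu_J .
\]
Each branch is a simple eigenvalue of its own Sturm--Liouville problem. Normalize its
eigenfunction by letting $f_x(0)$ be the square root of the eigenvalue. Then $f$
depends smoothly on $t$ between the corners. We start with $\sin x$ and end with
$\sin Qx$, where $Q=2^{qJ}$.

{\it Step 5. The parametrization.} Cut $[-\Theta,t_1]$ at the corners and at the $2J$
crossing times. There are at most $3J+2n+1$ pieces. A piece of length $l$ can be
traversed in time $l/\vartheta+C(\vartheta,\eps)$ by a smooth function $\sigma(t)$ with
$0\le\dot\sigma\le\vartheta$ and $|\ddot\sigma|\le\eps$, which is constant for a unit of
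time at either end: mollify a piecewise affine function. Join these functions, and put
$\psi(t,x)=\Psi(\sigma(t),x)$.

Let $\phi$ be the eigenfunction of the current branch. While $\sigma$ rests at a
crossing, let $\phi$ pass smoothly from the old eigenfunction to the new one through
convex combinations. At every time $\phi=f_1(x)+f_2(x)\cos my_1$, where $m\ge1$ and
$f_1,f_2$ have finitely many common zeros. So (i)--(iii) hold. Finally,
\[
 T\le\frac{(J+2n)\tau+1}\vartheta+(3J+2n+1)\,C(\vartheta,\eps),\qquad
 \log Q=\frac{pJ(\tau-2c)}2 .
\]
Since $a/\vartheta<p/2$, we can fix $J$ with $a(J+2n)/\vartheta<pJ/2$. Then
$aT<\log Q$ when $q$, and with it $\tau$, is large.
\end{proof}

\section{Construction of an embedded eigenvalue}

In this section we prove Theorem \ref{t:ex}. Until the last paragraph we take
$b=na/(n-2)=a+2a/p$. We join infinitely many cycles, run through them with
$t\approx\log r$, and remove the resulting error by a small conformal change of the
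cross-sections.

\medskip\noindent{\it Step 1. Joining the cycles.}
Apply Proposition \ref{p:cycle} with $\vartheta=b-a+1/i$ and $\eps=1/i$, and call the
resulting torus $\mathbb T_{X_i}$. A {\it cycle of type $i$ and level $\Omega>0$} is the
family of metrics $h=\Omega^{-1}e^{2at}g_\psi$ together with $\phi$. The eigenvalue $\mu$
of $\phi$ for $h$ is proportional to $\Omega$. By (iii), such a cycle is continued
smoothly by a cycle of any type and of level $\Omega Q^2e^{-2aT}>\Omega$, pulled back by
\[
 (x,y)\mapsto(Qx,QQ'y).
\]
We may also prolong a cycle to the length $a^{-1}\log Q$, keeping $\psi$ and $\phi$
constant in $t$. Then the next level is again $\Omega$.

Let $\mathcal A_i$ be the prolonged cycle of type $i$ and level $\Omega_i$, where the
levels are chosen as follows. Take $\Omega_1$ so large that $\mu\ge\lambda+1$ on
$\mathcal A_1$. Given $\Omega_i$, let $\mathcal B_i$ be a nonempty finite chain of
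unprolonged cycles of type $i$ starting at level $\Omega_i$. Make it so long that the
level $\Omega_{i+1}$ following it gives $\mu\ge\lambda+1$ on $\mathcal A_{i+1}$. For
$t\ge0$ we run through
\[
 \mathcal A_1\ (n_1\text{ times}),\quad\mathcal B_1,\quad
 \mathcal A_2\ (n_2\text{ times}),\quad\mathcal B_2,\quad\dots
\]
Each cycle is pulled back by the composition of the preceding linear maps. This
composition is a diagonal matrix of positive integers. Its first entry is a power of
$2$, which at least doubles with each cycle. If the $n_i$ are large, it therefore
defines a covering of the relevant torus $\mathbb T_{X_i}$ by $N=\mathbb T_{X_1}$. We
call the local coordinates on $N$ pulled back from $\mathbb T_{X_i}$ {\it adapted} to the
cycle.

We obtain smooth families $h,\phi,\mu$ on $N$ for $t\ge0$, with
$\kappa:=\sqrt{\mu-\lambda}\ge1$. For $t\le0$ put $\phi=\sin x$,
$h=\mu^{-1}(dx^2+|dy|^2)$ and $\mu=\lambda+\kappa^2$, where $\kappa\ge0$ is extended
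smoothly so that it vanishes for $t\le-1$. In the fixed coordinates of $N$, the metric
$h$ is diagonal, with entries $e^{2\theta_\alpha}$ satisfying
\begin{equation}\label{rates}
 a\le\dot\theta_\alpha\le b+o(1),\qquad\ddot\theta_\alpha=o(1)\qquad(t\to\infty).
\end{equation}

\medskip\noindent{\it Step 2. A coercive operator.}
Here $D$ and the norms refer to $h$. There is a constant $W_i$ such that
\begin{equation}\label{W}
 \tfrac12\|Df\|^2+2\mu W\|\phi f\|^2\ge(\mu+1)\|f\|^2
\end{equation}
on $\mathbb T_{X_i}$ for $W\ge W_i$, at all times of $\mathcal A_i$ and $\mathcal B_i$ (and
for $t\le0$ if $i=1$). Otherwise, compactness of the set of data and Rellich's theorem
would give $f\ne0$ with $\phi f=0$ at some time, contrary to (ii). The inequality passes
to finite coverings: apply it to the square root of the sum of $f^2$ over the fibers.
Take the $W_i$ positive and increasing. Let $W(t)$ equal $W_1$ for $t\le0$, equal $W_i$
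on each $\mathcal A_i$, and increase smoothly to $W_{i+1}$ within $\mathcal B_i$. Put
\[
 \mathcal Tf=-\Delta_hf-\mu f+2\mu W\phi^2f+(n-3)W\,h(D(\phi f),D\phi).
\]
Integration by parts gives
\[
 \int f\,h(D(\phi f),D\phi)=\tfrac12\int(|D\phi|^2+\mu\phi^2)f^2\ge0 .
\]
Hence, by \eqref{W},
\begin{equation}\label{coer}
 \ip{\mathcal Tf}f\ge\tfrac12\|Df\|^2+\|f\|^2 .
\end{equation}
So $\mathcal T$ is invertible on smooth functions, both on $N$ and on $\mathbb T_{X_i}$,
and its inverse depends smoothly on $t$.

\medskip\noindent{\it Step 3. A formal solution.}
Let $R\ge1$. On $\mathbb R\times N$, with first coordinate $s$, put
\[
 t=\log(|s|/R),\qquad\rho=(R^2+s^2)^{1/2},\qquad
 \Phi(s)=\int_0^{|s|}\kappa\bigl(\log(s'/R)\bigr)\,ds' .
\]
All data are independent of $s$ for $|s|\le R/e$, so they are smooth and even in $s$.
For an unknown function $v$, set
\begin{equation}\label{ansatz}
 \eta=-W\phi v,\qquad g=ds^2+e^{2\eta}h,\qquad u=e^{-\Phi}(\phi+v).
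\end{equation}
We must solve $\mathcal N(v):=-e^\Phi(\Delta_gu+\lambda u)=0$. With $Y=\phi+v$,
\begin{align*}
 \mathcal N(v)={}&-(\partial_s-\Phi_s)^2Y
 -\bigl(\tfrac12{\rm tr}_h\partial_sh+(n-1)\eta_s\bigr)(\partial_s-\Phi_s)Y\\
 &-e^{-2\eta}\bigl\{\Delta_hY+(n-3)h(D\eta,DY)\bigr\}-\lambda Y .
\end{align*}
This is a quasilinear elliptic operator. Linearize it at $v=0$, and omit the terms in
which $\partial_s$ falls on $h$, $\phi$, $\kappa$ or $W$. The result is
\[
 \mathcal L=-\partial_s^2+\Phi_s\bigl(2-(n-1)W\phi^2\bigr)\partial_s+\mathcal T .
\]

For $s>0$ insert the formal series $v=\sum_{k\ge1}s^{-k}v_k(t,\cdot)$, using
$\partial_s(s^{-k}f)=s^{-k-1}(\dot f-kf)$. The coefficient of $s^0$ in $\mathcal N(v)$ is
$(\mu-\kappa^2-\lambda)\phi=0$. The coefficient of $s^{-k}$ is $\mathcal Tv_k-f_k$, where
$f_k$ is a polynomial in $h,h^{-1},\phi,\kappa,W,v_1,\dots,v_{k-1}$ and their
derivatives. Define $v_k=\mathcal T^{-1}f_k$ inductively. These functions are smooth,
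do not depend on $R$, and vanish for $t\le-1$.

By uniqueness, on each cycle $v_k$ is pulled back from $\mathbb T_{X_i}$. In adapted
coordinates it is the same on all copies of $\mathcal A_i$, and neither there nor on
$\mathcal B_i$ does it depend on $n_1,n_2,\dots$. We now fix these numbers. Take $n_i$ so
large that the starting time of $\mathcal B_i$ exceeds the $C^i$ norms, in adapted
coordinates on $\mathcal B_i$ and $\mathcal A_{i+1}$, of
$h,h^{-1},\phi,\kappa,W,v_1,\dots,v_i$. Then
\begin{equation}\label{tame}
 \text{each derivative of }h,\,h^{-1},\,\phi,\,\kappa,\,W,\,v_k\text{ is }O(1+t_+)
\end{equation}
in $t$ and adapted coordinates. By \eqref{rates} and the bound on $h^{-1}$, the entries
of the diagonal matrix which relates adapted to fixed coordinates lie between $1$ and
$C\rho^{b+1}$.

Put $V_K=\sum_{k=1}^K|s|^{-k}v_k$. From now on constants are independent of $R$. By
\eqref{tame} and Taylor's formula, for every $\eps>0$,
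\begin{equation}\label{approx}
 \partial_s^jV_K=O(\rho^{-1-j+\eps}),\qquad\mathcal N(V_K)=O(\rho^{-K-1+\eps}),
\end{equation}
and the same bounds hold for all further derivatives in $s$ and adapted coordinates.

\medskip\noindent{\it Step 4. An exact solution.}
Write
\[
 \mathcal N(V_K+w)=\mathcal N(V_K)+\mathcal L_Kw+\mathcal Q(w),
\]
where $\mathcal L_K$ is the linearization at $V_K$. Fix $K$ and a real number $l$, and
put $A=\rho^l\mathcal L_K\rho^{-l}$. By \eqref{tame} and \eqref{approx}, the coefficients
of $A-\mathcal L$ and their derivatives are $O(\rho^{-1+\eps})$ in adapted coordinates.
Let $dv_0$ be the measure of $ds^2+h$. For $f\in C_0^\infty(\mathbb R\times N)$,
integration by parts in $s$ shows that the middle term of $\mathcal L$ contributes
$\int O(\rho^{-1+\eps})f^2\,dv_0$ to $\int f\mathcal Lf\,dv_0$. Since $\rho\ge R$, all
these errors are absorbed by $\int f_s^2\,dv_0$ and \eqref{coer} when $R$ is large. Thus
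\[
 \int fAf\,dv_0\ge\frac12\int f^2\,dv_0 .
\]
In particular $\|f\|\le2\|A^*f\|$ in $L^2(dv_0)$. By the Riesz theorem, for each
$F\in L^2(dv_0)$ there is a unique $w$ in the closure of $A^*C_0^\infty$ with $Aw=F$. It
depends linearly on $F$, satisfies $\|w\|\le2\|F\|$, and is even in $s$ if $F$ is.

Fix an integer $m>n/2+1$. Let $\|f\|_{m,k}$ be the $H^m$ norm of $\rho^kf$ for the fixed
flat metric of $\mathbb R\times N$. In the fixed coordinates, the following are bounded
by $C\rho^{k_1}$, with $k_1$ depending only on $n,b,m$: the density of $dv_0$ and its
reciprocal, the coefficients of $\mathcal L_K$ and their derivatives up to order $m+1$,
and the reciprocal of the ellipticity constant. The constant in the interior $H^{m+2}$
estimate on a slab of unit length depends polynomially on these bounds. Summing over
slabs, we find $k_0=k_0(n,b,m)\ge0$ with the following property. For all $k,K$ and all
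large $R$, the operator $\mathcal L_K$ has a right inverse $\mathcal G$ on even functions
with
\[
 \|\mathcal GF\|_{m+2,k}\le C\|F\|_{m,k+k_0}.
\]
The expression $\mathcal N(v)$ is a polynomial in $v$, its first two derivatives and
$e^{2W\phi v}$, with polynomially bounded coefficients, and $H^m$ is an algebra. After
enlarging $k_0$, still independently of $k$ and $K$, we therefore have
\[
 \|\mathcal Q(w)-\mathcal Q(\tilde w)\|_{m,2k-k_0}
 \le C\bigl(\|w\|_{m+2,k}+\|\tilde w\|_{m+2,k}\bigr)\|w-\tilde w\|_{m+2,k}
\]
for $k\ge k_0$ and $w,\tilde w$ in the unit ball of $\|\cdot\|_{m+2,k}$.

Take $k=2k_0+3$. By \eqref{approx} we can fix $K$ so that
$\|\mathcal N(V_K)\|_{m,k+k_0}\to0$ as $R\to\infty$. For large $R$, the map
$w\mapsto-\mathcal G(\mathcal N(V_K)+\mathcal Q(w))$ is then a contraction of a small ball
of even functions in the norm $\|\cdot\|_{m+2,k}$. Let $w$ be its fixed point. Then
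$v=V_K+w$ solves $\mathcal N(v)=0$. It is of class $C^3$, hence smooth by elliptic
regularity. By the Sobolev inequality, $w$ and its first two derivatives are
$O(\rho^{-3})$. With \eqref{tame} and \eqref{approx} this gives
\begin{equation}\label{eta}
 \partial_s^j\eta=O(|s|^{-j-1/2})\qquad(j=0,1,2;\ |s|\to\infty).
\end{equation}

\medskip\noindent{\it Step 5. Conclusion.}
The metric $g$ in \eqref{ansatz} is complete. It has the form
$ds^2+\sum f_\alpha^2dx_\alpha^2$, with $f_\alpha=e^{\theta_\alpha+\eta}$. So the shape
operator and the radial curvature operator are diagonal, with entries
$\partial_sf_\alpha/f_\alpha$ and $-\partial_s^2f_\alpha/f_\alpha$. By \eqref{rates} and
\eqref{eta}, as $s\to\infty$,
\begin{equation}\label{curv}
 s\,\frac{\partial_sf_\alpha}{f_\alpha}=\dot\theta_\alpha+o(1),\qquad
 -s^2\,\frac{\partial_s^2f_\alpha}{f_\alpha}
 =\dot\theta_\alpha(1-\dot\theta_\alpha)+o(1).
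\end{equation}
The function $u$ solves $\Delta_gu+\lambda u=0$. At $s=0$ it equals $\sin x+O(R^{-3})$,
so $u\not\equiv0$. Since $\kappa\ge1$ for $t\ge0$, we have $u=O(e^{-|s|/2})$. The volume
grows polynomially, so $u\in L^2$. By essential self-adjointness, $u$ is an
eigenfunction.

To obtain a single end, pull $g$ and $u$ back to $\mathbb R\times\widetilde N$, where
$\widetilde N$ is a connected double covering of $N$ with deck transformation $\iota$.
Both descend to the quotient $M$ by the free involution $(s,\xi)\mapsto(-s,\iota\xi)$.
Take $U=\{|s|<1\}$, so that $r=|s|-1$. Then \eqref{rates} and \eqref{curv} give $(*_1)$
and $K_{\rm rad.}=O(r^{-2})$. This proves the theorem when $(n-2)b=na$.

If $(n-2)b>na$, apply the construction to constants $a<a'<b'<b$ with $(n-2)b'=na'$.
Then $a\tg\le r\nabla dr\le b\tg$ for large $r$, and so $(*_5)$ holds for large $r_0$.
If $a\ge1/2$, the function $\theta(1-\theta)$ is strictly decreasing on $[a,b]$, and
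\eqref{curv} gives $(*_4)$. This completes the proof of Theorem \ref{t:ex}. \qed

\section{Remarks}

The range $\gamma>0$ in Theorems \ref{t:growth} and \ref{t:curv} is optimal, since the
integral in \eqref{growth} stays bounded for radial solutions on ${\bf R}^n$. Some bound
on $\omega$ is needed in Theorem \ref{t:abs}. Indeed, the rotationally symmetric examples
of \cite[Theorem 1.3]{K2} have a positive eigenvalue, with any $\omega>4$ and with $b/a$
arbitrarily close to $1$. We have not determined the best bound. Note also that $(*_3)$
is two-sided. Under the one-sided Ricci bound of \cite{K1} alone, we use only
$\omega\le(n-1)(b-a)$.

The examples of Theorem \ref{t:ex} have tori as cross-sections, and we do not know
whether there are such examples with a pole. When $(n-2)b=na$, our example uses the
terms $o(1)$ in $(*_1)$; we leave open whether they can be dropped in that case.
Likewise, the optimality of the ratio $n/(n-2)$ under $(*_4)$ and $(*_5)$ is proved
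only for $a\ge1/2$.

\end{document}
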